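\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bz}{{\mathbf z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Supersingular Artin--Schreier curves in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the supersingular curves $y^p-y=f(x)$, where $f$ is a
polynomial of degree $d$ over $\overline{\Ff}_p$ and $p$ is large in
terms of $d$. Combining the monodromy group of $f$, the Cartier
operator and a Wronskian inequality, we prove that the first slope of
the Newton polygon is less than $\frac13+\frac{d^2}{2(p-1)}$ unless $f$
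is a shifted monomial. Hence, up to isomorphism, the only supersingular
curve of this kind is $y^p-y=x^d$ with $-1$ a power of $p$ modulo $d$,
and only shifted monomials attain Weil's bound for exponential sums.
The condition on $p$ is explicit. When $f'$ is squarefree, $p>2d^3$
suffices.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $k$ be an algebraic closure of the prime field $\Ff_p$, and let
$f\in k[x]$ have degree $d\geq2$ prime to $p$. The {\it Artin--Schreier
curve} $C_f$ is the smooth projective model of
\[ y^p-y=f(x). \]
Its genus is $(p-1)(d-1)/2$. If $f\in\Ff_q[x]$, the {\it slopes} of
$C_f$ are the $p$-adic valuations of its Frobenius eigenvalues,
normalized so that $q$ has valuation $1$. They do not depend on $q$ and
are symmetric about $1/2$. The smallest one is the {\it first slope}
$\lambda_1(f)$, and $C_f$ is {\it supersingular} if
$\lambda_1(f)=1/2$. By the Deuring--Shafarevich formula, every
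supersingular $\Zz/p$-cover of the projective line of positive genus is
some $C_f$.

These curves govern exponential sums in one variable. If $\psi$ is the
canonical additive character of $\Ff_q$, then by Weil
\begin{equation}\label{weil}
\sum_{x\in\Ff_q}\psi(f(x))=-(\alpha_1+\cdots+\alpha_{d-1}),\qquad
|\alpha_i|=\sqrt q,
\end{equation}
and the slopes of $C_f$ are the valuations of the $\alpha_i$, each
repeated $p-1$ times.

We call $f$ a {\it shifted monomial} if $f=a(x-b)^d+c$ with
$a,b,c\in k$. Then $C_f\cong C_{x^d}$, the $\alpha_i$ are essentially
Gauss sums, and the following criterion is classical (see
\cite{bmw,evans}).

\begin{lem}\label{monomial}
Let $p>d$. The curve $y^p-y=x^d$ is supersingular if and only if $-1$
is a power of $p$ modulo $d$.
\end{lem}

It is an open problem to say which other polynomials give
supersingular curves; see \cite{pries} for a survey. Van der Geer and
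van der Vlugt \cite{gv} showed that $f=xR(x)$ does whenever $R$ is
additive. Zhu \cite{zhu2} found the families $y^7-y=x^5+cx^2$ and
$y^5-y=x^7+cx$.

The known results in the other direction are of two kinds. The first
kind excludes special degrees. If $d\mid p-1$, then $\lambda_1(f)=1/d$
for all $f$ \cite{robba}. Scholten and Zhu \cite{sz1} excluded
$d=2^{n+1}-1$ for $p=2$ and $n\geq2$. For odd $p$, Blache \cite{blache}
excluded $d=i(p^n-1)$ with $1\leq i<p$ and $n(p-1)>2$. The second kind
concerns generic polynomials. For $p>2d$, Scholten and Zhu \cite{sz2}
determined $\lambda_1(f)$ provided that the coefficient of $x^{p-1}$ in
$f^{\lceil(p-1)/d\rceil}$ is nonzero, and Zhu \cite{zhu1} found the
limit of the whole Newton polygon of a generic $f$ as $p\to\infty$.
Such results say nothing on the closed set where the relevant Hasse
polynomial vanishes, and that is where a supersingular curve must lie.
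Monomial and Dickson composition factors are known to disturb the
generic behaviour \cite{bfz,oy}. On the related question of whether
the sum (\ref{weil}) can be zero, Wan \cite{wan} has recently reported
a non-vanishing result in large characteristic for polynomials with
doubly transitive monodromy group.

In this paper we treat all polynomials of a given degree once the
characteristic is large. Let $N(f)$ be the least common multiple of
$d$ and of the multiplicities of the roots of $f(x)-b$, for all
$b\in k$. Our first result is an upper bound on the first slope.

\begin{teor}\label{slope}
Let $f\in k[x]$ have degree $d$, and suppose that $p>d^2N(f)$. If $f$
is not a shifted monomial, then
\[ \lambda_1(f)<\frac13+\frac{d^2}{2(p-1)}\leq\frac12 . \]
\end{teor}

The constant $1/3$ cannot be lowered, because $\lambda_1(f)\geq1/3$
for every cubic \cite{sz2}. Our second result is the classification.

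\begin{teor}\label{class}
Let $f\in k[x]$ have degree $d\geq2$, and suppose that $p>d^2N(f)$.
Then $C_f$ is supersingular if and only if $f$ is a shifted monomial
and $-1$ is a power of $p$ modulo $d$.
\end{teor}

If $f'$ is squarefree, then $N(f)$ divides $2d$, so $p>2d^3$ is
enough. In general, let $\mathcal L(n)$ be Landau's function, the
largest order of a permutation of $n$ letters. It satisfies
$\log\mathcal L(n)\sim\sqrt{n\log n}$, and we obtain a condition on
$p$ that involves $d$ alone.

\begin{cor}\label{count}
Let $d\geq2$ and $p>d^3\mathcal L(2d-2)$. Up to isomorphism, the number
of supersingular curves over $k$ of genus $(p-1)(d-1)/2$ that are
$\Zz/p$-covers of the projective line is one if $-1$ is a power of $p$
modulo $d$, and zero otherwise.
\end{cor}

\begin{cor}\label{equality}
Let $f\in\Ff_q[x]$ have degree $d\geq2$, and suppose that
$p>d^2N(f)$. If $\bigl|\sum_{x\in\Ff_q}\psi(f(x))\bigr|=(d-1)\sqrt q$
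for a nontrivial additive character $\psi$, then $f$ is a shifted
monomial and $-1$ is a power of $p$ modulo $d$.
\end{cor}

Some lower bound on $p$ is necessary. For $p=2d-1$ the curve
$y^p-y=x^d+cx$ is a quotient of $y^p-y=x^{p+1}+cx^2$, so it is
supersingular by \cite{gv}. We do not settle the range
$p\leq d^2N(f)$, and we do not know whether a bound polynomial in $d$
suffices for all $f$.

The proofs evaluate no Hasse polynomial. We split the cohomology of
$C_f$ under the monodromy group of $f$, and we bound from above the
divisibility of the iterates of Verschiebung on one piece. The bound
for all iterates follows from a bound for two consecutive steps, which
can be read off from the Cartier operator. Three of the ingredients
have earlier sources. Pakovich and Muzychuk \cite{pm} used Schur rings
to study the Puiseux expansion of $f^{-1}$ in their solution of the
polynomial moment problem. Our Wronskian argument follows
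\cite{bm,sv}. The passage from two steps to many is a non-archimedean
form of the avalanche principle of Goldstein and Schlag \cite{gs}.

\section{Monodromy, Dieudonn\'e modules, and the Cartier operator}

From now on $p>d$. Put $t=f(x)$. Let $L$ be the Galois closure of
$k(x)/k(t)$, let $G=\Gal(L/k(t))$, and let $H=\Gal(L/k(x))$. Since $G$
embeds in $S_d$, its order is prime to $p$. We may therefore identify
its representations over $k$ with those in characteristic zero.

Let $w^d=t$, and let $\zeta\in k$ be a primitive $d$th root of unity.
The equation $f(X)=t$ has a solution $X(w)\in k((1/w))$ of degree $1$
in $w$, and its other solutions are the $X(\zeta^iw)$. We embed $L$ in
$k((1/w))$ by $x\mapsto X(w)$. The substitution $w\mapsto\zeta w$
restricts to an element $c\in G$ that permutes the $d$ solutions
cyclically. In particular $G=\langle c\rangle H$.

The permutation module $\Pi=k[G/H]$ restricts to the regular module of
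$\langle c\rangle$. Hence each irreducible constituent $\rho$ of $\Pi$
occurs once, and the sets
\[ T(\rho)=\{\tau\in\Zz/d:\ \zeta^\tau\text{ is an eigenvalue of $c$
on }\rho\} \]
form a partition of $\Zz/d$, with $|T(\rho)|=\dim\rho$. We call them
the {\it exponent sets} of $f$. The trivial constituent has exponent
set $\{0\}$. We regard the others as subsets of $\{1,\dots,d-1\}$,
which gives a meaning to $\min T$. Parts (i) and (ii) of the next
lemma are standard facts on Schur rings \cite[Chapter IV]{wielandt}.

\begin{lem}\label{schur}
{\rm (i)} If $T$ is an exponent set and $u\in(\Zz/d)^*$, then $uT$ is
an exponent set.

{\rm (ii)} The elements $\underline T=\sum_{\tau\in T}[\tau]$, where
$T$ runs over the exponent sets, span a subring of the group ring
$\Zz[\Zz/d]$.

{\rm (iii)} Let $A$ be a subgroup of $\Zz/d$ that is a union of
exponent sets. Then there is a field $k(t)\subseteq K\subseteq k(x)$
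with $[K:k(t)]=|A|$ such that the permutation module of $G$ on the
conjugates of $K/k(t)$ is the sum of the $\rho$ with
$T(\rho)\subseteq A$.
\end{lem}

\begin{proof}
We work over the complex numbers. The character of $\Pi$ is rational,
so Galois conjugation permutes its constituents. This gives (i).

Identify $G/H$ with $\Zz/d$ by means of $c$. The projector onto $\rho$
has matrix entries $d^{-1}\sum_{\tau\in T(\rho)}\zeta^{\tau(b-a)}$,
with $a,b\in\Zz/d$. As $\Pi$ is multiplicity-free, these matrices span
the $G$-invariant functions of $(a,b)$. The invariant functions are
closed under pointwise multiplication, which gives (ii).

In (iii), the function $\sum_{\tau\in A}\zeta^{\tau(b-a)}$ is
$G$-invariant. It is $|A|$ times the indicator function of the relation
$a\equiv b \pmod{|A|}$. So this relation is a block system with $|A|$
blocks, and the functions constant on its blocks form the sum of the
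$\rho$ with $T(\rho)\subseteq A$. Take for $K$ the fixed field of the
stabilizer of the block that contains $H$.
\end{proof}

Let $\Lambda$ be the ring of Witt vectors of $k$, with Frobenius
automorphism $\sigma$. For $T=T(\rho)$, let $e_T\in\Lambda[G]$ be the
central idempotent of $\rho$. It acts on $L$ through its reduction
modulo $p$. For $1\leq j\leq d-1$ put
\[ u_j=e_T\,x^j,\qquad\text{where $T$ is the exponent set containing $j$.} \]

\begin{lem}\label{uj}
The element $u_j$ is a polynomial in $x$ of degree $j$. Its expansion
in $w$ involves only exponents that lie in $T$ modulo $d$, and
$k[G]u_j\cong\rho$.
\end{lem}

\begin{proof}
The module $k[G]x^j$ is a quotient of $\Pi$. So $x^j$ is the sum of the
$e_{T'}x^j$ over all exponent sets $T'$. Since $c$ multiplies $w^n$ by
$\zeta^n$, the expansion of $e_{T'}x^j$ involves only exponents in
$T'$. Thus $u_j$ is the part of $X(w)^j$ with exponents in $T$, and it
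has degree $j$ in $w$. It is fixed by $H$ and integral over $k[t]$, so
it lies in $k[x]$. Finally, $k[G]u_j$ is a nonzero $\rho$-isotypic
quotient of $\Pi$.
\end{proof}

We use the following standard facts; see \cite{oda,mm,katz}.

\begin{teor}\label{dieu}
Let $C$ be a smooth projective curve of genus $g$ over $k$. Then
$M=H^1_{\rm cris}(C/\Lambda)$ is free of rank $2g$ over $\Lambda$ and
carries an injective $\sigma^{-1}$-linear operator $V$ with
$pM\subseteq VM$. The slopes of $V$ are the slopes of $C$. Moreover
$M/pM=H^1_{\rm dR}(C)$, the subspace $VM/pM$ is $H^0(C,\Omega^1)$, and
$V$ induces the Cartier operator $\cC$ on this subspace. All of this is
functorial in $C$.
\end{teor}

Take $C=C_f$, and let $\gamma$ be the automorphism $y\mapsto y+1$. The
quotient of $C_f$ by $\gamma$ is rational, so
$1+\gamma+\cdots+\gamma^{p-1}$ kills $M$. Therefore $M$ is a free
module of rank $d-1$ over the discrete valuation ring
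\[ \cO=\Lambda[\gamma]/(1+\gamma+\cdots+\gamma^{p-1}). \]
This ring has uniformizer $\varpi=\gamma-1$, and
$p\cO=\varpi^{p-1}\cO$. The operator $V$ commutes with $\varpi$. For a
nonzero element or submodule $S$ of a free $\cO$-module $M'$, we write
$v(S)$ for the largest $m$ such that $S$ lies in $\varpi^mM'$.

The field $L(y)$ is Galois over $k(t)$ with group
$G\times\langle\gamma\rangle$, and $k(C_f)$ is the fixed field of $H$.
As $p\nmid|H|$, the module $M$ is the $H$-invariant part of the
cohomology of the curve with function field $L(y)$. Hence the central
idempotents $e_T$ act on $M$, and
\[ M=\bigoplus_T M_T,\qquad M_T=e_TM . \]
The operator $V$ commutes with $G$, and $\sigma^{-1}(e_{pT})=e_T$. So
$V$ maps $M_{pT}$ into $M_T$. We put
\[ a_j=\lfloor pj/d\rfloor\qquad(1\leq j\leq d-1). \]

\begin{lem}\label{hodge}
Let $T\neq\{0\}$ be an exponent set. Then $M_T$ has rank $|T|$ over
$\cO$, and the elementary divisors of $VM_{pT}$ in $M_T$ are the
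$\varpi^{a_j}$ with $j\in T$. The space $VM_{pT}/pM_T$ has the $k$-basis
$y^b\,du_j$, where $j\in T$ and $0\leq b\leq p-2-a_j$.
\end{lem}

\begin{proof}
At the point at infinity of $C_f$, the orders of $x$, $y$ and $dx$ are
$-p$, $-d$ and $(p-1)(d-1)-2$. So $y^bdu_j$ has order
$(p-1)d-1-db-pj$ there, and it is regular exactly when
$b\leq p-2-a_j$. For $1\leq j\leq d-1$ these regular differentials are
linearly independent, and there are $(p-1)(d-1)/2$ of them. They
therefore form a basis of $H^0(C_f,\Omega^1)$. The idempotent $e_T$
fixes those with $j\in T$ and kills the others. This proves the last
assertion.

On polynomials in $y$ of degree less than $p$, the operator $\varpi$
lowers the degree by exactly one. Hence
\[ VM_{pT}/pM_T\cong\bigoplus_{j\in T}\cO/\varpi^{p-1-a_j}. \]
Every summand is nonzero, because $p>d$ gives $a_j\leq p-2$. So $M_T$
has rank at least $|T|$. The ranks add up to $d-1$, so equality holds
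for every $T$, and the elementary divisors are as stated.
\end{proof}

The next lemma bounds the divisibility of $V^2$. The expansion of
$\cC(y^b\,du)$ in its proof is the usual one for Artin--Schreier
curves, as in \cite{fp}.

\begin{lem}\label{twostep}
Let $T\neq\{0\}$ be an exponent set, let $j\in T$, and let
$1\leq j'\leq d-1$. Write $u_j=\sum_nc_nw^n$. Suppose that $c_n\neq0$
for some $n>-p$ with $n\equiv pj'\pmod d$, and put $l=(pj'-n)/d$. If
$a_j+l\leq p-2$, then
\[ v(V^2M_{pT})\leq a_j+l . \]
\end{lem}

\begin{proof}
Since $n\leq j<p$, we have $l\geq0$. Let $b=p-2-a_j$, so that
$l\leq b$, and let $\omega=y^bdu_j\in VM_{pT}/pM_T$. From $y=y^p-t$ we
get
\[ \cC\omega=\sum_{i=0}^b(-1)^i\binom bi\,y^{b-i}\,\cC(t^idu_j),
\qquad \cC(t^idu_j)\in k(x)\,dx . \]
The expansion of $t^ldu_j$ contains the term $nc_nw^{pj'}dw/w$. Here
$n\neq0$, since $d\nmid pj'$, and $|n|<p$. So this term is nonzero, and
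the Cartier operator maps it to a nonzero multiple of $w^{j'}dw/w$.
Thus $\cC(t^ldu_j)\neq0$, and $\cC\omega$ has degree at least $b-l$ in
$y$. Consequently $\varpi^{b-l}\cC\omega\neq0$ in $M/\varpi^{p-1}M$.
As $\cC\omega$ is the class of an element of $V^2M_{pT}$, we obtain
$v(V^2M_{pT})\leq p-2-(b-l)=a_j+l$.
\end{proof}

\section{Proofs of the main results}

We begin with the monomials, for which Lemma~\ref{hodge} is enough.

\begin{proof}[Proof of Lemma~\ref{monomial}]
For $f=x^d$ the group $G$ is cyclic, so every exponent set is a
singleton. Let $B$ be an orbit of multiplication by $p$ on
$\{1,\dots,d-1\}$. By Lemma~\ref{hodge}, the operator $V$ permutes the
rank one modules $M_{\{j\}}$, $j\in B$, cyclically. Its slope on their
sum is
\[ \frac{1}{(p-1)|B|}\sum_{j\in B}a_j=\frac1{|B|}\sum_{j\in B}\frac jd , \]
in agreement with Stickelberger's theorem. If $-1$ is a power of $p$
modulo $d$, then $B=-B$ and this mean is $1/2$.

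Otherwise there is an odd Dirichlet character $\chi$ modulo $d$ with
$\chi(p)=1$. We regard it as a primitive character modulo its conductor
$d_0$. Suppose that all the means are $1/2$. Applying this to the
orbits of the elements $j=ad/d_0$ with $\gcd(a,d_0)=1$, we find
$\sum_{a=1}^{d_0}\chi(a)a/d_0=\frac12\sum_{a=1}^{d_0}\chi(a)=0$. This
is impossible, since the left side is a nonzero multiple of
$L(1,\overline\chi)$.
\end{proof}

We now prepare for Theorem~\ref{slope}. A {\it left factor} of $f$ is a
polynomial $g$ such that $f=g\circ h$ for some $h\in k[x]$. It is
{\it proper} if $\deg h>1$. We say that $f$ is {\it minimal} if $f$ is
not a shifted monomial but all its proper left factors are. The proof
rests on the following two inequalities.

\begin{prop}\label{small}
If $f$ is minimal, then there is an exponent set $T$ with $|T|\geq2$
such that $\min(uT)<d/2$ for all $u\in(\Zz/d)^*$, and
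\[ \frac1{\varphi(d)}\sum_{u\in(\Zz/d)^*}\min(uT)\leq\frac d3 . \]
\end{prop}

\begin{prop}\label{order}
Suppose that $p>d^2N(f)$. Let $T$ be an exponent set, let $j\in T$ with
$1\leq j<d/2$, and write $u_j=\sum_nc_nw^n$. Then for every $\tau\in T$
there is an integer $n\equiv\tau\pmod d$ with $c_n\neq0$ and
\[ n\geq-\,d^2(d-2)/2 . \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{slope}]
Polynomials of degree at most $2$ are shifted monomials, so $d\geq3$.
Since $N(f)\geq d$, we have $p-1\geq d^3\geq3d^2$. This gives the second
inequality of the theorem.

Among the left factors of $f$ that are not shifted monomials, let $g$
have least degree. Then $g$ is minimal, $\deg g$ divides $d$, and
$N(g)$ divides $N(f)$. Moreover $C_f$ covers $C_g$, so
$\lambda_1(f)\leq\lambda_1(g)$. We may therefore assume that $f$ is
minimal.

Let $T$ be given by Proposition~\ref{small}, and put
\[ T_i=p^{-i}T,\qquad j_i=\min T_i,\qquad M_i=M_{T_i}\qquad(i\geq0). \]
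The group $(\Zz/d)^*$ is a union of cosets of $\langle p\rangle$. So
after replacing $T$ by a suitable $uT$, we may assume that the mean of
the periodic sequence $(j_i)$ is at most $d/3$. We also have
$j_i\leq(d-1)/2$ for all $i$.

The operator $V$ maps $M_{i-1}$ into $M_i$. Let $\varpi^{\alpha_i}$ and
$\varpi^{\beta_i}$ be the first two elementary divisors of the image,
and put $\kappa=\lfloor(d-1)^2/2\rfloor$. By Lemma~\ref{hodge},
$\alpha_i=a_{j_i}$ and
\begin{equation}\label{gap}
\beta_i-\alpha_i\geq\lfloor p/d\rfloor\geq d^2>2\kappa .
\end{equation}

The residue $pj_{i+1}$ lies in $T_i$. By Proposition~\ref{order}, the
expansion of $u_{j_i}$ has a nonzero coefficient $c_n$ with
$n\equiv pj_{i+1}\pmod d$ and $n\geq-d^2(d-2)/2>-p$. Since
$pj_{i+1}<d\alpha_{i+1}+d$, the integer $l=(pj_{i+1}-n)/d$ satisfies
$l<\alpha_{i+1}+1+d(d-2)/2$. Hence $l\leq\alpha_{i+1}+\kappa$.
Furthermore
\[ \alpha_i+l\leq\frac{p(d-1)}d+\kappa<p-d^2+\kappa\leq p-2 . \]
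So Lemma~\ref{twostep} applies and yields
\begin{equation}\label{square}
v(V^2M_{i-1})\leq\alpha_i+\alpha_{i+1}+\kappa .
\end{equation}

The inequalities (\ref{gap}) and (\ref{square}) are the hypotheses of
Theorem~\ref{avalanche} below. If $r$ is a multiple of the order of
$p$ modulo $d$, that theorem gives
\[ v(V^rM)\leq v(V^rM_0)\leq\alpha_1+\cdots+\alpha_r+r\kappa
\leq r\Bigl(\frac p3+\kappa\Bigr). \]
On the other hand, all slopes of $V$ are at least $\lambda_1(f)$. By
the Dieudonn\'e--Manin classification,
$v(V^rM)\geq(p-1)\lambda_1(f)\,r-O(1)$ as $r\to\infty$. Therefore
\[ \lambda_1(f)\leq\frac{p/3+\kappa}{p-1}
=\frac13+\frac{1/3+\kappa}{p-1}<\frac13+\frac{d^2}{2(p-1)} . \]
It remains to establish Theorem~\ref{avalanche} and
Propositions~\ref{small} and \ref{order}. This is done in
Sections~\ref{secav} and \ref{secineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Combine Theorem~\ref{slope} with Lemma~\ref{monomial}.
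\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
A supersingular cover of this genus is a curve $C_f$ with $\deg f=d$.
The multiplicities $e\geq2$ of the roots of the polynomials $f-b$
satisfy $\sum(e-1)=\deg f'=d-1$. So $\sum e\leq2d-2$, and
$N(f)\leq d\,\mathcal L(2d-2)$. Now apply Theorem~\ref{class}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equality}]
After multiplying $f$ by a constant, we may assume that $\psi$ is the
canonical character. Equality forces all the $\alpha_i$ in
(\ref{weil}) to coincide. Then $C_f$ has a single slope, which is
$1/2$ by symmetry, and Theorem~\ref{class} applies.
\end{proof}

\section{The avalanche principle for semilinear maps}\label{secav}

The avalanche principle of \cite{gs} estimates the norm of a long
product of real $2\times2$ matrices from the norms of the products of
two neighbours. Over a discrete valuation ring the estimate holds in
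any rank and has no error term. In this section $\cO$ is any discrete
valuation ring with uniformizer $\varpi$, and {\it semilinear} refers to
an automorphism $\theta$ of $\cO$ that fixes $\varpi$.

\begin{teor}\label{avalanche}
Let $M_0,M_1,\dots$ be free $\cO$-modules of the same finite rank, at
least $2$, and let $V:M_{i-1}\to M_i$ be injective semilinear maps. Let
$\varpi^{\alpha_i}$ and $\varpi^{\beta_i}$ be the first two elementary
divisors of $VM_{i-1}$ in $M_i$. Suppose that an integer $\kappa\geq0$
satisfies
\[ \beta_i-\alpha_i>2\kappa,\qquad
v(V^2M_{i-1})\leq\alpha_i+\alpha_{i+1}+\kappa \]
for all $i\geq1$. Then
$v(V^rM_0)\leq\alpha_1+\cdots+\alpha_r+(r-1)\kappa$ for all $r\geq1$.
\end{teor}

\begin{proof}
Choose a basis of $M_i$ adapted to $VM_{i-1}$, and let $\epsilon_i$ be
its first vector. For $m\in M_{i-1}$ we can write
\begin{equation}\label{rankone}
Vm=\varpi^{\alpha_i}\bigl(\ell_i(m)\epsilon_i+\varpi^{2\kappa+1}R_i(m)\bigr),
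\end{equation}
where $\ell_i:M_{i-1}\to\cO$ and $R_i:M_{i-1}\to M_i$ are semilinear
and $\ell_i$ is onto. Applying (\ref{rankone}) twice shows that
\[ V^2M_{i-1}\subseteq\varpi^{\alpha_i+\alpha_{i+1}}
\bigl(\ell_{i+1}(\epsilon_i)M_{i+1}+\varpi^{2\kappa+1}M_{i+1}\bigr). \]
The hypothesis on $V^2$ therefore gives
$v(\ell_{i+1}(\epsilon_i))\leq\kappa$.

Call $m\in M_i$ {\it aligned} if $m=a(\epsilon_i+\varpi^{\kappa+1}m')$
with $0\neq a\in\cO$ and $m'\in M_i$. In that case $v(m)=v(a)$, and by
(\ref{rankone})
\[ Vm=\theta(a)\,\varpi^{\alpha_{i+1}}
\bigl(\xi\epsilon_{i+1}+\varpi^{2\kappa+1}m''\bigr),\qquad
\xi=\ell_{i+1}(\epsilon_i)+\varpi^{\kappa+1}\ell_{i+1}(m'), \]
for some $m''\in M_{i+1}$. Since $v(\xi)\leq\kappa$, the vector $Vm$ is
again aligned, and $v(Vm)\leq v(m)+\alpha_{i+1}+\kappa$.

Finally, choose $m_0\in M_0$ with $\ell_1(m_0)=1$. Then $Vm_0$ is
aligned and $v(Vm_0)=\alpha_1$. The theorem follows by induction on
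$r$.
\end{proof}

\section{The two inequalities}\label{secineq}

We return to the notation of Section~2. By L\"uroth's theorem and total
ramification at infinity, the fields between $k(t)$ and $k(x)$ are the
fields $k(h)$ with $f=g\circ h$. The next lemma is well known
\cite{fried}, and we recall its proof.

\begin{lem}\label{primitive}
Let $h\in k[x]$ be indecomposable of degree $m$, with $1<m<p$. Then its
monodromy group is doubly transitive, or else $m$ is prime and the
group is cyclic or dihedral.
\end{lem}

\begin{proof}
The group is primitive and contains an $m$-cycle. By the theorems of
Schur and Burnside \cite[Theorems 25.3 and 11.7]{wielandt}, it is
doubly transitive, or $m$ is prime and it lies in ${\rm AGL}_1(m)$.

Consider the second case. The index of a permutation is $m$ minus its
number of cycles. A nontrivial translation has index $m-1$, and any
other element of order $e$ has index $(m-1)(1-1/e)$. The indices of the
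inertia generators at the finite branch points add up to $m-1$. So
these generators are one translation or two involutions. Their
conjugates generate the group, because the affine line has no
nontrivial connected \'etale cover that is tame at infinity. Hence the
group is cyclic or dihedral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
If $G$ were abelian, then $k(x)/k(t)$ would be cyclic, generated by an
affine substitution of order $d$, and $f$ would be a shifted monomial.
So $G$ is not abelian. As it acts faithfully on $\Pi$, some constituent
$\rho$ has dimension at least $2$. We show that $T=T(\rho)$ has the
required properties.

Let $A$ be the set of those $\tau$ for which $\{\tau\}$ is an exponent
set. By Lemma~\ref{schur}(ii) it is a subgroup, say $A=m\Zz/d\Zz$ with
$d=ms$ and $m\geq2$. Since $f$ is minimal, every intermediate field
other than $k(x)$ is cyclic over $k(t)$, and the constituents of its
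permutation module are one-dimensional. Together with
Lemma~\ref{schur}(iii), this shows that
\begin{equation}\label{proper}
\text{a proper subgroup of $\Zz/d$ that is a union of exponent sets lies in $A$.}
\end{equation}
Let $k(h)$ be the field that corresponds to $A$, so that $\deg h=m$.
The polynomial $h$ is indecomposable, since a field strictly between
$k(h)$ and $k(x)$ would contribute more than $s$ one-dimensional
constituents.

Put $G_1=\Gal(L/k(h))$. Then $G/G_1$ is cyclic of order $s$, and $\Pi$
is induced from the permutation module $\Pi_h$ of $G_1$ on $G_1/H$.
Hence the twists of $\rho$ by the characters of $G/G_1$ are
constituents of $\Pi$. Their exponent sets are the $T+\tau$ with
$\tau\in A$. There are two cases.

\smallskip
{\it Case 1: $T+\tau=T$ for some nonzero $\tau\in A$.} Then $T$ is a
union of residue classes modulo a divisor $d'\leq d/2$ of $d$. None of
them is the zero class, because $0\notin T$. The same holds for every
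$uT$. Fix $\tau_0\in T$, and let $r(u)\in\{1,\dots,d'-1\}$ be the
residue of $u\tau_0$ modulo $d'$. Then $\min(uT)\leq r(u)<d/2$. Since
$r(u)+r(-u)=d'$, the mean of $r(u)$ is $d'/2\leq d/4$.

\smallskip
{\it Case 2: the sets $T+\tau$, $\tau\in A$, are pairwise disjoint.}
No nontrivial twist fixes $\rho$, so the restriction of $\rho$ to $G_1$
is irreducible. By Frobenius reciprocity it is a constituent of
$\Pi_h$. Its exponent set with respect to the $m$-cycle $c^s$ is the
image $\overline T$ of $T$ in $\Zz/m$, and $|\overline T|=|T|\geq2$.
By Lemma~\ref{primitive}, either $\overline T$ consists of all nonzero
residues, or $m$ is an odd prime and $\overline T=\{\pm a\}$ with
$a\neq0$. In both cases $\overline T=-\overline T$, and $\overline T$
contains a unit modulo $m$.

If $s=1$ and $T$ consists of all nonzero residues, then $d\geq3$ and
$\min(uT)=1$, so we are done. We claim that in all remaining cases
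\begin{equation}\label{units}
\text{$m$ is an odd prime, $d$ is a power of $m$, and
$T=-T\subseteq(\Zz/d)^*$.}
\end{equation}
This is clear if $s=1$. Suppose that $s>1$, and let $\ell$ be a prime
divisor of $s$. Since $d/\ell\in A$, multiplication by $\ell$ is
injective on $T$. Thus
\[ \underline T^{\,\ell}\equiv\sum_{\tau\in\ell T}[\tau]\pmod\ell , \]
and Lemma~\ref{schur}(ii) shows that $\ell T$ is a union of exponent
sets. By the same lemma, so is the subgroup generated by $\ell T$. This
subgroup is proper, so $\ell T\subseteq A$ by (\ref{proper}). As
$\overline T$ contains a unit, we get $m\mid\ell$, that is, $m=\ell$.
This holds for every prime divisor of $s$, so $d$ is a power of the
prime $m$. Since $|\overline T|\geq2$ and $0\notin\overline T$, the
prime $m$ is odd and $T$ consists of units.

By Lemma~\ref{schur}(i), the set $T$ is then a coset of its stabilizer
in $(\Zz/d)^*$. The stabilizer has order $|\overline T|$, which is
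even. Since $(\Zz/d)^*$ is cyclic, the stabilizer contains $-1$. This
proves (\ref{units}).

Now fix $\tau_0\in T$, and let $r\in\{1,\dots,d-1\}$ represent
$u\tau_0$. By (\ref{units}), $\min(uT)\leq\min(r,d-r)<d/2$, and $r$
runs over the units as $u$ does. We have
\[ \sum_{m\nmid r}\min(r,d-r)=\frac{d^2-1}4-m\,\frac{(d/m)^2-1}4
=\frac{d\varphi(d)+m-1}4 . \]
As $\varphi(d)\geq m-1$, the mean is at most $(d+1)/4\leq d/3$.
\end{proof}

For the second inequality we use a Wronskian. In characteristic $p$ the
Wronskian of linearly independent functions can vanish. The hypothesis
on $N(f)$ serves to exclude this.

\begin{proof}[Proof of Proposition~\ref{order}]
Write $N=N(f)$ and $\nu=|T|\leq d-1$. By Lemma~\ref{uj}, the space
$U=k[G]u_j\subset L$ has dimension $\nu$. Since $G=\langle c\rangle H$,
it is spanned by the $c^iu_j$, and hence by the $\nu$ series
\[ z_\tau=\sum_{n\equiv\tau\ ({\rm mod}\ d)}c_nw^n\qquad(\tau\in T). \]
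These series are therefore nonzero and form a basis of $U$. Let
$n_\tau\leq j$ be the degree of $z_\tau$ in $w$. We have to bound
$n_\tau$ from below.

The derivation $D=d/dt$ extends uniquely to $L$. It commutes with $G$,
and its kernel is $L^p$. Put $\bz=(z_\tau)_{\tau\in T}\in L^\nu$. Let
$\mu$ be the largest integer such that $\bz,D\bz,\dots,D^{\mu-1}\bz$
are linearly independent over $L$, and let
\[ \omega=\bz\wedge D\bz\wedge\cdots\wedge D^{\mu-1}\bz . \]
The coordinates of $\omega$ are the $\mu\times\mu$ minors of the matrix
$(D^iz_\tau)$. For a place $P$ of $L$, let $\ord_P\omega$ be the least
order of these minors at $P$. This number is unchanged if the $z_\tau$
are replaced by another basis of $U$. As $U$ is $G$-stable, it is
constant on $G$-orbits of places. Put
\[ \Delta=-\sum_P\ord_P\omega . \]
Dividing $\omega$ by one of its nonzero coordinates does not change
this sum. Hence $\Delta\geq0$, with equality only if all ratios of
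coordinates are constant.

We first bound $\Delta$ from above. Let $P$ lie over $t=b\in k$, and
let its inertia group $I$ have order $e$. Then $e$ is the least common
multiple of the multiplicities of the roots of $f-b$, so $e\mid N$.
There are $|G|/e$ places over $b$. Let $\delta_b$ be $d$ minus the
number of distinct roots of $f-b$, so that $\sum_b\delta_b=d-1$. The
$I$-invariants have codimension $\delta_b$ in $\Pi$, and therefore
codimension at most $\delta_b$ in $U$.

All elements of $U$ are integral over $k[t]$. Thus
$\ord_P(D^iz)\geq-ie$ for every $z\in U$. If $z$ is $I$-invariant, it
is a power series in $t-b$, and all $D^iz$ are regular at $P$. Using a
basis of $U$ that extends a basis of the invariants, we obtain
\[ \ord_P\omega\geq-e\,\delta_b(\mu-1). \]

There are $|G|/d$ places over $t=\infty$. One of them is given by the
embedding of $L$ in $k((1/w))$, and $D^iz_\tau$ has degree at most
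$n_\tau-di$ in $w$. Let $\Sigma$ be the sum of the $\mu$ largest
$n_\tau$. At each place over $\infty$ we then have
$\ord_P\omega\geq-\Sigma+d\mu(\mu-1)/2$. Adding all contributions gives
\begin{equation}\label{height}
\frac{\Delta}{|G|}\leq(\mu-1)\Bigl(d-1-\frac\mu2\Bigr)+\frac\Sigma d
\leq\frac{(d-1)(d-2)}2+\frac\Sigma d .
\end{equation}
The last step uses $1\leq\mu\leq d-1$. Since $\Sigma\leq\mu j<d^2/2$,
it follows that $\Delta<d^2|G|$.

Next we look at the divisibility of $\Delta$. Every $G$-orbit of places
has $|G|/e$ elements for some $e\mid N$. So $\Delta$ is a multiple of
the integer $|G|/N$. Moreover, $D^\mu\bz$ lies in the span of the
earlier derivatives, so $D\omega\in L\omega$. The ratios of the
coordinates of $\omega$ are therefore killed by $D$, which means that
they are $p$th powers. Hence $p\mid\Delta$. As $p\nmid|G|$, we conclude
that $\Delta$ is a multiple of $p|G|/N$. By hypothesis
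$p|G|/N>d^2|G|$, and so $\Delta=0$.

It follows that the ratios of the coordinates of $\omega$ are constant.
In other words, the span of $\bz,\dots,D^{\mu-1}\bz$ in $L^\nu$ is
defined over $k$. If $\mu<\nu$, then $\bz$ would lie in a hyperplane
defined over $k$, contrary to the linear independence of the $z_\tau$.
So $\mu=\nu$, and (\ref{height}) gives
\[ \sum_{\tau\in T}n_\tau\geq-\frac{d(d-1)(d-2)}2 . \]
Every $n_\tau$ is at most $j<d/2$, and $\nu-1\leq d-2$. Therefore, for
each $\tau\in T$,
\[ n_\tau\geq-\frac{d(d-1)(d-2)}2-\frac{d(d-2)}2=-\frac{d^2(d-2)}2 .
\qedhere \]
\end{proof}

\end{document}
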